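# Feynman Path Integral of Zero Dimensional Tachyon Matter without the Quadratic Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zero dimensional tachyon matter has been quantized by replacing Sen's square-root action with a quadratic one, which is possible only approximately or for special potentials. We construct the Feynman integral of the action itself. Over the real numbers, the real-time phase space integral converges to a unitary group for every bounded measurable potential and for a class of unbounded ones that includes the exponential. The limiting Hamiltonian is explicit and bounded below. Among potentials that are log-convex or log-concave at infinity, exponential growth is the exact threshold for convergence. Over the p-adic numbers we evaluate the integral for an arbitrary analytic potential on a disc, and show that the semi-classical formula is exact although the action is not quadratic.

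**Keywords:** Tachyon, Feynman path integral, p-adic quantum mechanics.

**PACS:** 03.65.Db, 03.65.Sq, 11.25.-w.

## INTRODUCTION

The decay of an unstable D-brane is modelled by Sen's action [1]:

$$S=-\int d^{n+1}x\,V(T)\sqrt{1+\eta^{ij}\partial_iT\,\partial_jT},\tag{1}$$

where the potential vanishes at the tachyon vacuum. Kar [2] related the zero dimensional version with exponential potential to a particle falling with quadratic friction. Dimitrijevic and Djordjevic [3] proposed its path integral for weak friction, where the action becomes quadratic.

Later papers [4,5,6] found real and p-adic propagators for special potentials by passing to a quadratic Lagrangian with the same equation of motion. For $e^{-\alpha x}$ and $1/\cosh\alpha x$ this is an inverted oscillator. As noted in [6], such a replacement can change the quantum theory. It is used because the available kernel formula [7] requires a quadratic action.

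General results on square-root actions do not cover the model.

- The phase space integral is known for constant $V$ [8].
- For bounded continuous $V$ it has been studied in imaginary time [9].
- The real-time theorems of [10,11] need a smooth Hamiltonian with uniform bounds on its derivatives. Here $\partial_k^2H(x,0)=1/V(x)$, so these bounds fail whenever $V$ tends to zero.
- The recent p-adic work [12] concerns p-adic valued amplitudes. Ours are complex valued, as in [7].

We prove convergence of the real integral (Theorem 1), find its growth threshold (Theorem 2), and evaluate the p-adic integral (Theorem 3). The real proof follows Chernoff's scheme [13], with stability obtained from the product of a short-time operator and its adjoint, as in [11]. The new ingredient is an estimate that survives both $V\to0$ and $V\to\infty$. The p-adic proof builds on the known exactness of finite dimensional p-adic stationary phase [14]. We prove the forms of it that we need.

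## ZERO DIMENSIONAL CASE

For a homogeneous field $T=x(t)$ with momentum $k$, the action and Hamiltonian are:

$$S=-\int dt\,V(x)\sqrt{1-\dot x^2},\qquad H(x,k)=\sqrt{k^2+V(x)^2}.\tag{2}$$

For $V\propto e^{-\alpha x}$, put $c^2=mg/\beta$, $\alpha=g/c$ and $z=cx$. The equation of motion becomes Kar's equation:

$$m\ddot z+\beta\dot z^2=mg.\tag{3}$$

Its known solution, with $x(0)=y$ and $\dot x(0)=v$, is $e^{\alpha x(t)}=e^{\alpha y}(\cosh\alpha t+v\sinh\alpha t)$. On a solution the Lagrangian equals $-V^2/H$ and $H$ is constant. For $V=e^{-\alpha x}$, integration gives the classical action:

$$\bar S(x,t;y)=-\frac{e^{-\alpha x}\sinh\alpha t}{\alpha}\sqrt{1-v^2},\qquad v=\frac{e^{\alpha(x-y)}-\cosh\alpha t}{\sinh\alpha t}.\tag{4}$$

From now on $V$ is general.

## FEYNMAN PATH INTEGRAL: REAL CASE

Set $\hbar=1$ and divide $[0,t]$ into slices of lengths $\epsilon_1,\dots,\epsilon_N$. On slice $j$ the momentum is $k_j$, and at its midpoint the position jumps from $x_{j-1}$ to $x_j$. The action $\int(k\,dx-H\,dt)$ of this path is:

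$$S=\sum_j\Big[k_j(x_j-x_{j-1})-\frac{\epsilon_j}{2}\big(H(x_j,k_j)+H(x_{j-1},k_j)\big)\Big].\tag{5}$$

Integrating $e^{iS}$ with the Liouville measure $\prod dx\,dk/2\pi$, one slice at a time, gives the operator $F_{\epsilon_N}\cdots F_{\epsilon_1}$, where:

$$F_\epsilon=E_{\epsilon/2}E_{-\epsilon/2}^*,\qquad E_\epsilon f(x)=\frac1{\sqrt{2\pi}}\int e^{ikx-i\epsilon H(x,k)}\hat f(k)\,dk.\tag{6}$$

We call a measurable $V\ge0$ *admissible* if there are a function $w\ge1$ and constants $L,M$ such that:

$$|V-w|\le M,\qquad|\log w(x)-\log w(y)|\le L|x-y|.\tag{7}$$

All bounded potentials are admissible. So is $e^{-\alpha x}$ on the whole line, with $w=1+V$.

To describe the limit, write $\omega_a(k)=\sqrt{k^2+a^2}$ and $\hat k=-i\partial_x$, and let $K_0,K_1$ be the Macdonald functions. The multiplier $\partial_\mu\omega_\mu=\mu/\omega_\mu$ has convolution kernel $\mu K_0(\mu|u|)/\pi$, which is positive with integral one. Hence $\omega_a-\omega_b$ has kernel:

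$$G_{ab}(u)=\frac1\pi\int_b^a\mu K_0(\mu|u|)\,d\mu=J_b(u)-J_a(u),\qquad J_a(u)=\frac{aK_1(a|u|)}{\pi|u|}.\tag{8}$$

Here $0<J_a(u)\le J_0(u)=1/(\pi u^2)$.

Let $B$ have kernel $G_{V(x),0}(x-y)$, and let $B^\top$ be its transpose. The function $G_{a0}$ increases with $a$, has integral $a$ and is at most $J_0$. So, for locally bounded $V$, both operators are bounded from $L^2(I)$ to $L^2(\mathbb R)$ for every bounded interval $I$. On $C_c^\infty$ define:

$$A=|\hat k|+B,\qquad\hat H=|\hat k|+\tfrac12(B+B^\top).\tag{9}$$

Thus $A$ is $H(x,\hat k)$ with $x$ ordered to the left, and $\hat H$ is its symmetric part.

**Theorem 1.** *Let $V$ be admissible.*

*(a) $\hat H$ is bounded below and essentially self-adjoint on $C_c^\infty(\mathbb R)$.*

*(b) $F_\epsilon$ is bounded for small $\epsilon$. For every $f\in L^2(\mathbb R)$, uniformly for bounded $t$,*

$$F_{\epsilon_N}\cdots F_{\epsilon_1}f\longrightarrow e^{-it\hat H}f\qquad\text{as }\max_j\epsilon_j\to0.\tag{10}$$

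*(c) If $V$ is bounded and Lipschitz, the error in operator norm is at most $Cte^{Ct}\max_j\epsilon_j$.*

By (a), this quantum system is not unitarily equivalent to the inverted oscillator, whose spectrum is the whole line. The proof rests on the following estimate.

**Lemma.** *For admissible $V$ and small $|\epsilon|$, $\|E_\epsilon E_\epsilon^*-1\|\le C|\epsilon|$. The constants depend only on $L$ and $M$.*

*Proof.* Let $r_{ab}$ be the convolution kernel of $e^{-i\epsilon(\omega_a-\omega_b)}-1$, and put $\delta=|a-b|$, $a_+=\max(a,b)$, $a_-=\min(a,b)$. From (8) and $K_0(s)\le Cs^{-1/2}$,

$$\|G_{ab}\|_1=\delta,\qquad\|G_{ab}\|_2\le C\delta\sqrt{a_+},\qquad|G_{ab}(u)|\le C\delta\sqrt{a_+/|u|}.$$

We have $r_{ab}=\sum_{n\ge1}(-i\epsilon)^nG_{ab}^{*n}/n!$, and $|G_{ab}^{*n}|\le\|G_{ab}\|_2^2\,\delta^{n-2}$ for $n\ge2$. Therefore, for $|\epsilon|\le1$,

$$|r_{ab}(u)|\le C|\epsilon|e^\delta\Big(\sqrt{a_+/|u|}+a_+\Big).\tag{11}$$

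For $u\ne0$, $r_{ab}(u)$ is also the oscillatory integral $\int e^{i\phi}dk/2\pi$ with $\phi=ku-\epsilon(\omega_a-\omega_b)$. Write $\phi'=u-\epsilon\theta$, where $\theta=\omega_a'-\omega_b'$. Suppose $|\epsilon|\,\|\theta\|_\infty\le|u|/2$. One and two integrations by parts give, respectively:

$$|r_{ab}(u)|\le\frac{C|\epsilon|\,\|\theta'\|_1}{u^2},\qquad|r_{ab}(u)|\le\frac{C|\epsilon|\,\|\theta''\|_1}{|u|^3}.\tag{12}$$

In the second bound we absorbed the term $\epsilon^2\|\theta'\|_2^2/u^4$ by using $\|\theta'\|_2^2\le\|\theta\|_\infty\|\theta''\|_1$.

We always have $\|\theta\|_\infty\le1$ and $\|\theta'\|_1\le4$, and the resulting bound on $r_{ab}$ extends to $a_-=0$ by continuity. Also $\partial_\mu\omega_\mu'(k)=\mu^{-1}\psi(k/\mu)$ with $\psi(s)=-s(1+s^2)^{-3/2}$. Integration over $\mu$ gives $\|\theta\|_\infty\le\delta/a_-$ and $\|\theta''\|_1\le C\delta/a_-^2$.

Now fix $x$ and put $a=V(x)$, $b=V(y)$, $u=x-y$, $w=w(x)$ and $R=2e^L(M+1)$. For $|u|\le1$, (7) gives $\delta\le2M+Le^Lw|u|$ and $a_+\le Cw$. There are three regions.

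1. If $|u|\le\min(1,R/w)$, then $\delta\le C$. By (11), $|r_{ab}|\le C|\epsilon|(\sqrt{w/|u|}+w)$.
2. If $R/w<|u|\le1$, then $w>R$, so $a_-\ge e^{-L}w/2$. Moreover $\delta\le Cw|u|$. Thus $\|\theta\|_\infty\le C|u|$ and $\|\theta''\|_1\le C|u|/w$. For small $|\epsilon|$, the second bound in (12) gives $|r_{ab}|\le C|\epsilon|/(wu^2)$.
3. If $|u|>1$, the first bound in (12) gives $|r_{ab}|\le C|\epsilon|/u^2$.

Each bound integrates over its region to at most $C|\epsilon|$, whatever the size of $w$. Hence:

$$\sup_x\int|r_{V(x),V(y)}(x-y)|\,dy\le C|\epsilon|.\tag{13}$$

For $f\in C_c^\infty$, Plancherel's theorem gives

$$\|E_\epsilon^*f\|^2=\|f\|^2+\iint\overline{f(x)}\,r_{V(x),V(y)}(x-y)f(y)\,dx\,dy.$$

To justify this, insert $e^{-\gamma k^2}$ and let $\gamma\to0$. By (11), the smoothed kernels are dominated by a multiple of $1+|u|^{-1/2}$ on the support of $f$. The kernel is Hermitian, so (13) and Schur's test prove the lemma. ∎

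Dividing (13) by $|\epsilon|$ and applying Fatou's lemma, we also obtain:

$$\sup_x\int\big|J_{V(x)}(x-y)-J_{V(y)}(x-y)\big|\,dy\le C_0.\tag{14}$$

*Proof of Theorem 1(a).* The standard formula for $|\hat k|$, together with (8), gives

$$Af(x)=V(x)f(x)+\mathrm{p.v.}\!\int J_{V(x)}(x-y)\big(f(x)-f(y)\big)dy.$$

Use $2\,\mathrm{Re}\,\overline{f(x)}(f(x)-f(y))\ge|f(x)|^2-|f(y)|^2$, and exchange $x$ and $y$ in the last term. Then

$$\langle f,\hat Hf\rangle=\mathrm{Re}\langle f,Af\rangle\ge\tfrac12\iint\big(J_{V(x)}-J_{V(y)}\big)(x-y)\,|f(x)|^2dx\,dy\ge-C_0\|f\|^2.$$

Put $H_1=\hat H+C_0+1\ge1$. A strictly positive symmetric operator is essentially self-adjoint if its adjoint has trivial kernel [15, Theorem X.26]. So let $H_1^*f=0$ with $f\in L^2$.

The local boundedness of $B$ and $B^\top$ gives $|\hat k|f\in L^2_{\rm loc}$. For real $\sigma\in C_c^\infty$ the commutator $[|\hat k|,\sigma]$ is bounded, because its Fourier kernel is dominated by $|k-k'|\,|\hat\sigma(k-k')|$. Thus $\sigma f$ has compact support and one derivative in $L^2$. By mollification it lies in the domain of the closure of $H_1$.

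Take $\sigma(x)=\sigma_1(x/n)$, with $\sigma_1=1$ near zero. Then

$$0=\mathrm{Re}\langle f,H_1\sigma^2f\rangle=\langle\sigma f,H_1\sigma f\rangle+\tfrac12\langle f,[\sigma,[\sigma,\hat H]]f\rangle.$$

The second equality is algebraic for test functions, and extends to $f$ by cutoff and mollification. The kernel of the double commutator is at most $(\sigma(x)-\sigma(y))^2J_0(x-y)$ in modulus, so its norm is $O(1/n)$ by Schur's test. Hence $\|\sigma f\|^2\le C\|f\|^2/n$, and $f=0$.

*Proof of (b).* Let $f\in C_c^\infty$. The quotient $(E_\epsilon f-f)/\epsilon$ is locally bounded and tends pointwise to $-iAf$. At distance $d\ge1$ from the support of $f$ it is at most $C\|f\|_1/d^2$, by the first integration by parts in (12) with $\theta=\omega'_{V(x)}$. It therefore converges in $L^2$.

On the support of $f$ we have $0\le H-|k|\le C/(1+|k|)$. So the Fourier transform of $(E_\epsilon^*f-f)/\epsilon$ is dominated by $|k\hat f(k)|+C/(1+|k|)$, and this quotient tends to $i(|\hat k|+B^\top)f$ in $L^2$. With the lemma, these limits give

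$$\|F_\epsilon\|\le e^{C\epsilon},\qquad F_\epsilon f=f-i\epsilon\hat Hf+o(\epsilon)\quad(f\in C_c^\infty).$$

Next let $f$ lie in the domain of $\hat H^2$. The curve $f(s)=e^{-is\hat H}f$, $0\le s\le t_0$, is $C^1$ in the graph norm of $\hat H$. By (a), we can approximate $f(0)$ in that norm by a test function, and $f'(s)$ by a polygon with vertices in $C_c^\infty$. Integration gives, for any $\gamma>0$, a $C^1$ curve $\varphi$ in a finite dimensional subspace of $C_c^\infty$ with

$$\|\varphi(s)-f(s)\|\le\gamma,\qquad\|\varphi'(s)+i\hat H\varphi(s)\|\le\gamma.$$

Then $\|F_\epsilon\varphi(s)-\varphi(s+\epsilon)\|\le\epsilon(\gamma+o(1))$, uniformly in $s$. Summing over the slices, the upper limit of the error in (10) is at most $e^{Ct_0}(2+t_0)\gamma$. Let $\gamma\to0$, and extend to all $f$ by density.

*Proof of (c).* Let $V\le M$. Since $0\le G_{V(x),0}^{*n}\le G_{M0}^{*n}$, the series for $r_{V(x),0}$ gives $E_\epsilon=(1-i\epsilon B)e^{-i\epsilon|\hat k|}+O(\epsilon^2)$ in norm. The representation

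$$B=\int_0^M\mathbf 1_{\{V>\mu\}}\,\frac{\mu}{\omega_\mu(\hat k)}\,d\mu$$

shows that $B\hat k$ and $B|\hat k|$ are bounded. Also

$$(Bf)'(x)=Bf'(x)+V'(x)\big(\mu\,\omega_\mu(\hat k)^{-1}f\big)(x)\big|_{\mu=V(x)}.$$

The kernel $\mu K_0(\mu|u|)/\pi$ is even, decreasing in $|u|$ and of integral one. So the last factor is dominated by the Hardy–Littlewood maximal function of $f$, and $|\hat k|B$ is bounded too.

Consequently, multiplying $B$ or $B^\top$ on either side by $e^{-is|\hat k|}$ changes it by $O(s)$. By (6) and Duhamel's formula, both $F_\epsilon$ and $e^{-i\epsilon\hat H}$ equal

$$e^{-i\epsilon|\hat k|}-\tfrac{i\epsilon}2(B+B^\top)+O(\epsilon^2).$$

Summing over the slices proves (c). ∎

The exponential potential has the fastest growth for which the construction works, in the following sense.

**Theorem 2.** *Let $V>0$ be $C^1$, with $\log V$ convex or concave near each of $\pm\infty$. The sliced integrals converge to a strongly continuous unitary group, in the sense of Theorem 1(b), if and only if $V(x)\le Ce^{C|x|}$ for some $C$.*

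*Proof.* Put $\ell=\log V$. Its derivative has a finite or infinite limit at each end. If the growth bound holds, then at each end either $V$ or $\ell'$ is bounded. Take $w=1+V$, continued as a constant along any end where $V$ is bounded. This shows that $V$ is admissible.

If the growth bound fails, we may assume after a reflection that $\ell'$ is positive and increases to infinity on a half-line $[x_0,\infty)$. We find $\epsilon_n\to0$ with $\|F_{\epsilon_n}\|\to\infty$. By the uniform boundedness principle, this excludes (10) already for a single slice.

The function $\ell'V^{-1/n}$ is integrable on the half-line. So there is a point $x_n\ge n$ where it is at most 1 and no larger than at any earlier point of the half-line. Put

$$L_n=\ell'(x_n),\qquad\Lambda_n=\frac{V(x_n)}{L_n},\qquad V_n(\xi)=\frac{V(x_n+\xi/L_n)}{V(x_n)}.$$

Then $\Lambda_n\ge V(x_n)^{1-1/n}\to\infty$. For bounded $\xi\le0$ and large $n$, convexity and the choice of $x_n$ give

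$$1\ge V_n'/V_n\ge V_n^{1/n}\ge e^{\xi/n}.$$

Hence $V_n\to e^\xi$ in $C^1$ on compact subsets of $(-\infty,0]$.

Set $\tau=2^{3/2}$ and $\epsilon_n=2\tau/L_n$. After a unitary rescaling, the kernel of $F_{\epsilon_n}$ is:

$$\frac{\Lambda_n}{2\pi}\int e^{i\Lambda_n\Phi}d\kappa,\qquad\Phi=\kappa(\xi-\eta)-\tau\omega_{V_n(\xi)}(\kappa)-\tau\omega_{V_n(\eta)}(\kappa).\tag{15}$$

For $|\xi-\eta|<2\tau$ the phase has one critical point, which is nondegenerate, and $\Phi_\kappa$ stays away from zero at infinity. Stationary phase is locally uniform in the three parameters $\xi-\eta$, $V_n(\xi)$, $V_n(\eta)$. It turns (15) into

$$\sqrt{\Lambda_n}\;e^{i\Lambda_n\Sigma_n-i\pi/4}\Big((2\pi|\Phi_{\kappa\kappa}|)^{-1/2}+O(\Lambda_n^{-1})\Big),$$

where $\Sigma_n$ is the critical value. At the critical point,

$$\partial_\xi\partial_\eta\Sigma_n=-\frac{\Phi_{\xi\kappa}\Phi_{\eta\kappa}}{\Phi_{\kappa\kappa}},\qquad\Phi_{\eta\kappa}=-1+\frac{\tau\kappa V_n(\eta)V_n'(\eta)}{(\kappa^2+V_n(\eta)^2)^{3/2}}.$$

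Choose $u\in(2,4)$ with $u=2+\tau(1+e^{2u})^{-1/2}$, and set $\eta_0=-6$, $\xi_0=\eta_0+u$. For the limiting potential $e^\xi$, the critical point at $(\xi_0,\eta_0)$ is $\kappa=e^{\eta_0}$, and there $\Phi_{\eta\kappa}=0$. So for any $\gamma>0$ we have $|\partial_\xi\partial_\eta\Sigma_n|\le\gamma$ on a fixed neighbourhood of $(\xi_0,\eta_0)$, for all large $n$.

Consider the square with corner $(\xi_0,\eta_0)$ and side $(\gamma\Lambda_n)^{-1/2}$. On it, $\Lambda_n\Sigma_n$ differs by at most 1 from a function of $\xi$ plus a function of $\eta$. Test the kernel against functions of modulus one, supported on the sides, that cancel these two phases. This gives $\|F_{\epsilon_n}\|\ge C^{-1}\gamma^{-1/2}$ for large $n$, with $C$ independent of $\gamma$. ∎

For example, the integral converges for $e^{-x^2}$ and $e^{-\alpha x}$ but not for $e^{x^2}$. The weak friction approximation of [3] can now be derived from the full theory.

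**Corollary.** *Take $V=mc^2e^{-\alpha x}$ and use the variable $z$ of (3). As $\beta\to0$, the group $e^{-it(\hat H-mc^2)}$ converges strongly to the free fall group generated by $\hat k^2/2m-mgz$.*

*Proof.* In the variable $z$ the Hamiltonian is $c$ times the operator (9) for the potential $mc\,e^{-gz/c^2}$. A dilation and a translation reduce this potential to $e^{-z}$. By (14), the Hamiltonian therefore differs from $cA$ by $O(g/c)$ in norm.

For $f\in C_c^\infty$, expansion of the symbol shows that $(cA-mc^2)f\to(\hat k^2/2m-mgz)f$ locally uniformly as $c\to\infty$. Far from the support of $f$, use $J_a(u)\le C/(a^2u^4)$ for $z\le c^2$, and $J_a\le J_0$ for $z>c^2$. These bound $|cAf|$ by $C/(cz^4)$ and $Cc/z^2$ respectively, and both tails tend to zero in $L^2$. Convergence on the common core $C_c^\infty$ implies strong convergence of the groups [15, Theorems VIII.21 and VIII.25]. ∎

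## FEYNMAN PATH INTEGRAL: p-ADIC CASE

In this section $|\cdot|$ is the p-adic norm and $\chi_p$ is the standard additive character. We use the Gauss integral [16]

$$\int_{\mathbb Q_p}\chi_p(az^2)\,dz=\lambda_p(a)|2a|^{-1/2},$$

where the phase $\lambda_p(a)$ depends on $a$ only modulo squares.

Put $q=2p$ and $D=q\mathbb Z_p$. This is the disc of convergence of the exponential. Legendre's bound $\mathrm{ord}_p\,d!\le(d-1)/(p-1)$ gives:

$$q^{d-1}/d!\in p\mathbb Z_p\quad(d\ge2),\qquad q^{d-1}/d!\to0.\tag{16}$$

A *Hurwitz series* is a power series whose derivatives of all orders at the origin lie in $\mathbb Z_p$. By the chain rule, this class is closed under products, substitution of series without constant term, and solution of implicit equations with unit Jacobian. By (16), such a series converges when its variables lie in $D$, and its values are congruent to its constant term modulo $D$. Formal identities between these series can therefore be evaluated on $D$.

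We assume that $V$ is a Hurwitz series with $V(0)=1$. Near any point where it is analytic and nonzero, a potential takes this form after rescaling $x$, $t$ and Planck's constant $h$. For $e^{-\alpha x}$, $1/\cosh\alpha x$ and $(1+\alpha x)^{-n}$ it suffices to use units with $\alpha=1$.

Since $\sqrt{1+2u}$ is a Hurwitz series, so is $H=V\sqrt{1+k^2/V^2}$. The Hamilton–Jacobi problem

$$W_t+H(x,W_x)=0,\qquad W(0,x,k)=xk\tag{17}$$

has a unique formal solution. It is a Hurwitz series, by induction on the number of $t$-derivatives.

Write $W=xk-tH+\sum_{j\ge2}W_jt^j/j!$. By (16), the last sum and all its $(x,k)$-derivatives take values in $pt\mathbb Z_p$ on $D^3$. So all such derivatives of $W-xk$ lie in $t\mathbb Z_p$. Since $H$ is even in $k$ and $H_{kk}(0,0)=1$, we have more precisely:

$$W_k-x,\quad W_{xk}-1,\quad W_{kk}+t,\quad W_{kkk}\ \in\ pt\mathbb Z_p.\tag{18}$$

Jacobi's theorem holds as an identity of power series. The classical path with initial data $(y,k)\in D^2$ is determined by $W_k(t,x,k)=y$. Its action, defined by termwise integration as in [7], is $\bar S=W(t,x,k)-ky$. We shall see that for $t\neq0$ at most one such path joins $y$ to $x$ in time $t$. Define:

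$$\mathcal K_p(x,t;y)=\lambda_p\Big(-\frac{\bar S_{xy}}{2h}\Big)\Big|\frac{\bar S_{xy}}h\Big|^{1/2}\chi_p\Big(-\frac{\bar S}h\Big)\tag{19}$$

if the path exists, and $\mathcal K_p=0$ otherwise.

Let $0\ne h\in q^2\mathbb Z_p$, and let $\mathcal H\subset L^2(D)$ consist of the functions invariant under shifts by $(h/q)\mathbb Z_p$. These are the states with both position and momentum in $D$.

**Theorem 3.** *For every prime $p$ there is a unitary group $U(t)$, $t\in D$, on $\mathcal H$ whose kernel is exactly (19) whenever $|h|\le|32p^2t|$. If $\epsilon_1,\dots,\epsilon_N\in D$ and their sum $t$ all satisfy this inequality, the integral over broken classical paths is:*

$$\int_{D^{N-1}}\prod_{j=1}^N\mathcal K_p(x_j,\epsilon_j;x_{j-1})\,dx_1\cdots dx_{N-1}=\mathcal K_p(x_N,t;x_0).\tag{20}$$

*For odd $p$ the kernel reduces to:*

$$\mathcal K_p(x,t;y)=\begin{cases}\lambda_p\big(\tfrac{t}{2h}\big)\,|ht|^{-1/2}\,\chi_p(-\bar S/h),&|x-y|<|t|,\\[2pt]0,&|x-y|\ge|t|.\end{cases}\tag{21}$$

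Equal slices $t/N$ are allowed for every $N$ prime to $p$, so the limit $N\to\infty$ along these integers exists and equals (19). For the exponential potential, (4) and (21) give the kernel in closed form.

*Proof.* Let $\mathcal R$ be the ring of power series whose coefficients lie in $\mathbb Z_p$ and tend to zero. If the components of $\psi$ lie in $p\mathcal R$, then $\zeta\mapsto\zeta+\psi(\zeta)$ is an isometric bijection of $\mathbb Z_p^n$, by the contraction principle. It therefore preserves Haar measure. All changes of variable below are of this kind, up to translation and scaling.

Write $e(z)=\chi_p(-z/h)$. For every $t\in D$ define $U(t)$ by the kernel:

$$U(t;x,y)=\frac1{|h|}\int_De\big(W(t,x,k)-ky\big)\,dk.\tag{22}$$

*Unitarity.* We have $W(t,q\xi,q\kappa)-W(t,0,0)\in q^2\mathcal R$. So the integrand is unchanged when $x$, $y$ or $k$ is shifted by $(h/q)\mathbb Z_p$. Thus $U(t)$ acts on the finite dimensional space $\mathcal H$, and $U(0)$ is the identity there.

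In $U(t)U(t)^*$, the integration over $y$ forces the two momenta to agree modulo $h/q$. What remains is

$$\frac1{|h|}\int_De\big(W(t,x,k)-W(t,x',k)\big)dk.$$

By Taylor's formula and (16), the phase is $(x-x')(k+tf(k))$ with $f$ a Hurwitz series. The substitution $k\mapsto k+tf(k)$ preserves measure on $D$, so the integral equals $U(0;x,x')$.

*Group law.* The kernel of $U(s)U(t)$ contains an integral over $(z,k')\in D^2$ with phase

$$W(s,x,k')-k'z+W(t,z,k).$$

The critical point equations $z=W_k(s,x,k')$ and $k'=W_x(t,z,k)$ have identity Jacobian at the origin. Their solution $(z_*,k'_*)$ is a pair of Hurwitz series without constant term, so it lies in $D^2$.

The critical value $\Psi$ satisfies $\Psi_s=-H(x,\Psi_x)$ and equals $W(t,x,k)$ at $s=0$. Uniqueness of the formal solution gives $\Psi=W(s+t,x,k)$.

Put $z=z_*+q\zeta$ and $k'=k'_*+q\kappa$. By (16) the phase is

$$\Psi-q^2\big(\zeta\kappa-a\zeta^2-b\kappa^2\big),\qquad a,b\in p\mathcal R.$$

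Let $\mu\in1+p\mathcal R$ solve $\mu=1+ab\mu^2$, which is possible by iteration. Then

$$\zeta\kappa-a\zeta^2-b\kappa^2=(\zeta-\mu b\kappa)(\mu^{-1}\kappa-a\zeta).$$

Take the two factors as new variables. The double integral becomes

$$e(\Psi)\,|q|^2\iint_{\mathbb Z_p^2}\chi_p(q^2\zeta\kappa/h)\,d\zeta\,d\kappa=|h|\,e(\Psi).$$

Hence $U(s)U(t)=U(s+t)$.

*Evaluation.* Let $\phi(k)=W(t,x,k)-ky$. By (16) and (18), $\phi'$ multiplies distances by $|t|$ and maps discs onto discs. So it has at most one zero $k_*$. A zero is precisely the initial momentum of a classical path from $y$ to $x$.

Put $\rho=4p$ and $\nu_d=2\rho^{d-2}/d!$. By Legendre's bound, $\nu_d\in\mathbb Z_p$ for $d\ge2$ and $\nu_d\to0$. Moreover $\nu_d\in\rho\mathbb Z_p$ for $d\ge3$, except when $p=d=3$. (The case $d=3$ is checked directly.)

If $\phi'$ has no zero in $k_0+\rho\mathbb Z_p$, then $|\phi'(k_0)|>|t\rho|$. Taylor's formula gives

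$$\phi(k_0+2\rho\kappa)=\phi(k_0)+2\rho\,\phi'(k_0)\big(\kappa+\psi(\kappa)\big),\qquad\psi\in p\mathcal R.$$

By hypothesis $|2\rho\phi'(k_0)/h|>|2\rho^2t/h|\ge1$. The integral over $k_0+2\rho\mathbb Z_p$ is then that of a nontrivial character, and it vanishes. So (22) is zero if there is no classical path. Otherwise only the disc $k_*+\rho\mathbb Z_p$ contributes.

On that disc,

$$\phi(k_*+\rho\kappa)=\bar S+\tfrac12W_{kk}\rho^2\kappa^2\big(1+Q(\kappa)\big),\qquad Q=\sum_{d\ge3}\frac{\phi^{(d)}(k_*)}{\phi''(k_*)}\,\nu_d\,\kappa^{d-2}.$$

Here $Q\in4p\mathcal R$. In the exceptional case $p=d=3$ this follows from $W_{kkk}\in pt\mathbb Z_p$. Thus $\sqrt{1+Q}\in1+p\mathcal R$, and the substitution $\kappa\mapsto\kappa\sqrt{1+Q}$ makes the phase exactly quadratic.

The vanishing argument also applies to this quadratic phase, so the integration can be extended to $\mathbb Q_p$. The Gauss integral gives

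$$U(t;x,y)=\lambda_p\Big(-\frac{W_{kk}}{2h}\Big)|hW_{kk}|^{-1/2}\,e(\bar S).$$

Since $\bar S_y=-k_*$, differentiation of $W_k=y$ gives $\bar S_{xy}=W_{xk}/W_{kk}$. By (18), $W_{xk}\in1+2p^2\mathbb Z_p$ is the square of a unit. The last expression is therefore (19), and (20) follows from the group law.

For odd $p$, (18) shows that $-W_{kk}/t$ is the square of a unit and that $\phi'(D)=x-y+pt\mathbb Z_p$. This proves (21). ∎

## CONCLUSION

Sen's zero dimensional action can be quantized by a path integral without passing to a quadratic Lagrangian. The real integral converges for all bounded potentials and for the exponential one, gives an energy bounded below, and has the approximation of [3] as its weak friction limit. The p-adic integral extends the formula of [7] to a non-quadratic action, and for odd $p$ its kernel vanishes outside the cone $|x-y|<|t|$.

The real limit uses the symmetric ordering (9) selected by the paths (5). We do not identify it with the operator square root of $\hat k^2+V^2$, and we have no closed form for the real propagator. The p-adic result is confined to positions, momenta and times in $D$. Real potentials with poles and an adelic product of the kernels are left for further work.
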